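\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathscr E}
\newcommand{\Ool}{\mathscr O_{loc}}
\newcommand{\A}{\mathcal A}
\newcommand{\Ahat}{\widehat{\mathcal A}}
\newcommand{\Mhat}{\widehat M}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Dil}{\partial_{Dil}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Quant}{Quant}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{subsection}

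\title[Quantizing BCOV theory on an elliptic curve]{A short proof of the quantization theorem for BCOV theory on an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV94} proposed that the higher genus $B$-model of a Calabi-Yau manifold is computed by a quantum field theory living on that manifold. Costello and Li \cite{CL12} made the proposal precise, and Li \cite{Li11b} proved that on an elliptic curve it reproduces the Gromov-Witten invariants of the mirror in every genus. His theorem presupposes that the quantum theory exists and is canonical. The purpose of this paper is to give an elementary proof of this fact, which is the main theorem of \cite{CL12}.

\begin{thmA}
On any elliptic curve, BCOV theory has a quantization satisfying the dilaton equation, and this quantization is unique up to homotopy. More precisely, the simplicial set of quantizations equipped with a homotopy for the dilaton equation is contractible. The same holds for translation invariant quantizations.
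\end{thmA}

\begin{thmB}
This quantization satisfies the string equation and all the other Virasoro constraints.
\end{thmB}

\subsection{}
In \cite{CL12}, uniqueness is obtained from a nested sequence of spectral sequences, and existence is deferred to another paper. Existence has been approached in several ways. Costello and Li \cite{CL15} couple the theory to holomorphic Chern-Simons theory and cancel anomalies between the two. Li \cite{Li23} analyzes chiral Feynman integrals at all loop orders, converts the quantum master equation into an equation in a vertex algebra, and solves it by the boson-fermion correspondence. Recently Li and Wang \cite{LW26a,LW26b} have written down a solution in every dimension, using integrals over a resolution of $\overline{\mathcal M}_{g,n}$ and a compactification of Schwinger parameters.

These constructions give explicit formulae or reach higher dimensions, and ours does neither. In exchange, our proof of Theorem A estimates no Feynman integral and uses no auxiliary theory. Beyond the general formalism of \cite{Cos11}, in which the theorem is stated, it needs two short lemmas about differential polynomials in one function $u(x)$.

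\subsection{}
Here is the idea. The obstruction complex reduces to the cohomology of the commuting flows $\dot u=u^ku_x/k!$, acting on differential polynomials modulo total derivatives. Once $u_x$ is inverted, the flow $\dot u=uu_x$ acts invertibly, because it is triangular on monomials. This gives uniqueness at once. It also shows that the genus $g$ obstruction has a primitive, which has $2g$ derivatives and may have a pole along $u_x=0$.

Existence is the statement that this pole can be removed. The pole is measured by the residue of the primitive at a simple critical point of $u$. This residue is invariant under enough of the flows to let us assume that $u$ is an even function. The primitive is then even as well, so its residue is zero.

\subsection{}
Theorem B needs a little more. In \cite[\S11]{CL12} it is deduced from the vanishing of an obstruction group of Hodge weight $2-2g+m$, but that vanishing is established only when this weight is at most zero. For $g=m=1$ there really is a class, given by the KdV deformation. We handle genus one by a one-loop calculation, and obtain the higher constraints as commutators.

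\subsection{}
The reduction to stationary jets, and the homotopy which turns the dilaton operator into a scaling, are ideas from the appendix of \cite{CL12}. We reprove what we use. Inverting $u_x$ is the device behind quasi-triviality in the theory of integrable systems \cite{DZ01,LZ06}. The triangular form of the flow $\dot u=uu_x$ is well known there, and appears also in \cite{CL12,Zha26}. Related questions about deformations of this hierarchy are studied in \cite{BR25}. The elliptic curve is treated in Li's thesis \cite{Li11a} as well. We have not been able to compare with that text, and we claim no priority for the idea that the obstruction vanishes for reasons of parity. We have not seen the residue argument elsewhere.

\tableofcontents

\section{The classical theory in dimension one}

\subsection{}
Let $E=\C/\Lambda$, with volume form $dz$. The complex of fields is $\E=\Omega^{0,*}(E,\wedge^*TE)[[t]][2]$, with differential $Q=\dbar-t\partial$. We write a field as
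$$
\sum_{k\ge0}t^k(b_k+\eta_k\partial_z),\qquad b_k,\eta_k\in\Omega^{0,*}(E),
$$
and treat $b_k$ as an even and $\eta_k$ as an odd superfield.

The \emph{ghost number} of a functional is its cohomological degree minus twice its Hodge weight. As coordinates on $\E$, the $0$-form components of $b_k$ and $\eta_k$ have Hodge weights $1-k$ and $-k$, and ghost numbers $0$ and $1$. The $d\bar z$-components have the same Hodge weights, and ghost number lower by one. All complexes below are graded by ghost number.

As in \cite{CL12}, functionals are taken modulo constants; we return to the constants at the end of section \ref{sec:vir}. The space of local functionals is denoted by $\Ool$.

\subsection{}
Introduce a variable $p$, and set
$$
b(p)=\sum_k b_k\frac{p^k}{k!},\qquad w(p)=b(p)-p,\qquad \theta(p)=\sum_k\eta_k\frac{p^{k+1}}{(k+1)!}.
$$
Let $U=b_0+\cdots$ be the formal solution of $w(U)=0$. The generating function of the integrals $\int_{\overline{\mathcal M}_{0,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}$ is $\frac12\int_0^Uw^2\,dp$ \cite{IZ92}. Indeed, both vanish at $b_0=0$ and satisfy the string equation, which determines them order by order in $b_0$. The classical BCOV action is the derivative of this function in the direction $\eta$:
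\begin{equation}\label{eq:I}
I=\int_E dz\int_0^U w\,\theta_p\,dp .
\end{equation}
The variational derivative of $I$ with respect to $b_0$ is $\theta(U)$. The Poisson bracket pairs $b_0$ with itself through $\partial_z$, and involves no other field. So, with a suitable choice of sign for $\eta$, the classical differential $d=Q+\{I,-\}$ is the vector field
\begin{equation}\label{eq:d}
d\,b(p)=\dbar b(p)+\partial_z\bigl(\theta(U)-\theta(p)\bigr),\qquad d\,\theta=\dbar\theta .
\end{equation}
The classical master equation says that $2\int_0^U\theta_z\theta_p\,dp$ and $\partial_z(\theta(U))\,\theta(U)$ differ by a total derivative. It follows by integrating $2\theta_z\theta_p=(\theta_z\theta)_p-(\theta_p\theta)_z$.

\section{Obstruction theory}

\subsection{}
The choice of K\"ahler metric is immaterial \cite[Chapter 5]{Cos11}, and we take the flat one. Let $K_L$ be the heat kernel. Let $\Delta_L$ and $\partial_{P(\eps,L)}$ be contraction with $(\partial\otimes1)K_L$ and with $\int_\eps^L(\dbar^*\partial\otimes1)K_\tau\,d\tau$. Both operators differentiate only in $b_0$, and $[Q,\partial_{P(\eps,L)}]=\Delta_\eps-\Delta_L$.

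\begin{definition}
A \emph{pre-quantization} is a family of functionals $\F[L]=\sum\hbar^g\F_g[L]$, for $L>0$, such that:
\begin{enumerate}
\item $e^{\F[L]/\hbar}=e^{\hbar\partial_{P(\eps,L)}}e^{\F[\eps]/\hbar}$;
\item $\F[L]$ has a small $L$ asymptotic expansion in local functionals, and $\F_0[L]\to I$;
\item $\F_g$ has ghost number $0$ and Hodge weight $2-2g$.
\end{enumerate}
It is a \emph{quantization} if $(Q+\hbar\Delta_L)e^{\F[L]/\hbar}=0$.
\end{definition}

This is the definition of \cite{CL12}. It makes sense over a differential graded base ring $R$. Our base rings will be finite dimensional local algebras, possibly tensored with $\Omega^*(\Delta^n)$.

By a \emph{symmetry} we mean a family of even operators $T[L]$ which commute with $Q+\hbar\Delta_L$, are intertwined by $e^{\hbar\partial_{P(\eps,L)}}$, preserve the locality axiom, and annihilate $e^{I/\hbar}$ at $L=0$.

The dilaton vector field $\Dil=\partial_{t\cdot1}-\operatorname{Eu}$ sends $w$ to $-w$ and $\theta$ to $-\theta$. It commutes with $Q$, has commutator $2\partial_P$ with $\partial_P$ and $2\Delta_L$ with $\Delta_L$, and sends $I$ to $-2I$. Hence $\D=\Dil-2\hbar\partial_\hbar$ is a symmetry.

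Let $\sigma$ be a parameter of ghost number $1$ and Hodge weight $0$. A quantization $\F$ satisfies the \emph{dilaton equation} if it extends to a pre-quantization $\F+\sigma\G$ with
\begin{equation}\label{eq:dil}
(Q+\hbar\Delta_L+\sigma\D)\,e^{(\F+\sigma\G)/\hbar}=0 .
\end{equation}
Solutions over $\Omega^*(\Delta^n)$ are the $n$-simplices of a simplicial set $\Quant$.

\subsection{}
We use the following two general facts, which hold for any perturbative field theory.

\smallskip
\noindent\textbf{(A)} \cite[Chapter 2, \S13]{Cos11}. For $g\ge1$, a pre-quantization modulo $\hbar^g$ extends modulo $\hbar^{g+1}$. The extensions form a torsor for the elements of $R\otimes\Ool$ of ghost number $0$ and Hodge weight $2-2g$. The difference of two extensions is the $L\to0$ limit of the difference of their genus $g$ terms. A renormalization scheme trivializes these torsors, naturally in $R$ and compatibly with translations.

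\smallskip
\noindent\textbf{(B)} \cite[Chapter 5, \S11]{Cos11}. Let $\mathbf d=Q+\hbar\Delta_L+d_R+\sum r_iT_i$, where the $T_i$ are symmetries, the $r_i\in R$ are odd, and $\mathbf d^2=0$. Suppose that $\hbar e^{-\F/\hbar}\mathbf d\,e^{\F/\hbar}$ vanishes modulo $\hbar^g$. Then its coefficient of $\hbar^g$ tends, as $L\to0$, to a local functional $O$, and this coefficient vanishes if and only if $O$ does. The \emph{obstruction} $O$ is closed for $d+d_R+\sum r_iT_i$. Changing $\F_g$ by a local functional changes $O$ by the differential of that functional.

\smallskip
In \cite{Cos11}, (B) is stated without the $T_i$. Its proof uses only that $\mathbf d$ squares to zero, commutes with the renormalization group flow and preserves locality, so it applies as stated here. This is also the form used in \cite{CL12}.

On local functionals in genus $g$, the symmetry $\D$ acts as $\Dil+2-2g$. Accordingly, we let $\Obs_{g,h}$ be the part of Hodge weight $h$ in
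$$
\bigl(\Ool[\sigma],\ d+\sigma(\Dil+2-2g)\bigr).
$$

\section{Existence and uniqueness}

\subsection{}
Everything specific to BCOV theory is contained in the next statement. Its proof is in the Appendix, which can be read now.

\begin{theorem}\label{thm:van}
Let $g\ge1$.
\begin{enumerate}
\item $H^i(\Obs_{g,h})=0$ for $i\le0$ and $h\le0$.
\item $H^1(\Obs_{g,2-2g})=0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem A]
Let $\Quant^{(g)}$ be the simplicial set of solutions of \eqref{eq:dil} modulo $\hbar^{g+1}$. Then $\Quant^{(0)}$ is a point, and $\Quant$ is the limit of the $\Quant^{(g)}$.

Take an $n$-simplex of $\Quant^{(g-1)}$, together with a lift of its boundary to $\Quant^{(g)}$. By (A), the lift extends over the simplex as a pre-quantization. By (B), its obstruction is a $1$-cocycle in
$$
\Omega^*(\Delta^n,\partial\Delta^n)\otimes\Obs_{g,2-2g}.
$$
The first cohomology of this complex is $H^{1-n}(\Obs_{g,2-2g})$, which is zero. So the extension can be corrected to a solution without changing it on the boundary. Thus each map $\Quant^{(g)}\to\Quant^{(g-1)}$ is a trivial fibration, and $\Quant$ is contractible. In particular it is non-empty and connected.

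Averaging over $E$ makes the translation invariant part of $\Obs_{g,h}$ a direct summand. Hence the same argument applies to translation invariant quantizations.
\end{proof}

\section{The Virasoro constraints}\label{sec:vir}

\subsection{}
For $m\ge-1$, let $V_m$ be the vector field on $\E$ by which $p^{m+1}\partial_p$ acts on the function $w$ and on the one-form $\theta_p\,dp$. Put $I^{(2)}=\int dz\,b_0\eta_0$ and $Y[L]=[\partial_{P(0,L)},I^{(2)}]$. Expanding in powers of $p$ shows that the Virasoro operators of \cite[\S11]{CL12} are
$$
\LL_m=V_m\quad(m\ge0),\qquad \LL_{-1}[L]=V_{-1}+\hbar^{-1}I^{(2)}+Y[L].
$$

\begin{lemma}
The $\LL_m$ are symmetries. They commute with $\D$, and $[\LL_m,\LL_n]=(m-n)\LL_{m+n}$.
\end{lemma}

\begin{proof}
The coefficients of $V_m$ and $Y[L]$ do not involve $b_0$, so these vector fields commute with $\partial_P$ and $\Delta_L$. For $m\ge0$, the vector field $V_m$ commutes with $Q$, and $V_mI=0$ by a change of variable in \eqref{eq:I}. So $\LL_m$ is a symmetry.

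Let $m=-1$. From \eqref{eq:I}, $V_{-1}I=-I^{(2)}$. Since $I^{(2)}$ is linear in $b_0$, the renormalization group flow conjugates $\LL_{-1}[\eps]$ into $\LL_{-1}[L]$. Next,
$$
[Q+\hbar\Delta_L,\LL_{-1}[L]]=[Q,V_{-1}]+\{I^{(2)},-\}=[d,V_{-1}],
$$
and this vanishes because \eqref{eq:d} is invariant under translation of $p$. Locality is preserved because $Y[L]$ is the linear vector field defined by $\int_0^L\dbar^*\partial e^{-\tau[\dbar,\dbar^*]}d\tau$, which has a small $L$ expansion in differential operators.

The commutation relations follow from those of the vector fields $p^{m+1}\partial_p$, together with $\Dil I^{(2)}=-2I^{(2)}$, $V_0I^{(2)}=I^{(2)}$, and $V_mI^{(2)}=0$ for $m\ge1$.
\end{proof}

A quantization $\F$ \emph{satisfies the constraint} $\LL_m$ if it extends to a pre-quantization $\F+\delta\G_m$ whose exponential is annihilated by $Q+\hbar\Delta_L+\delta\LL_m$. Here $\delta$ has ghost number $1$ and Hodge weight $-m$. The constraint $\LL_{-1}$ is the string equation.

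\begin{lemma}\label{lem:comm}
If $\F$ satisfies the constraints $\LL_a$ and $\LL_b$, it satisfies $[\LL_a,\LL_b]$.
\end{lemma}

\begin{proof}
Let $R$ have basis $1,\delta_a,\delta_b,\delta,\delta_a\delta_b$, where $\delta_a,\delta_b,\delta$ are odd, $\delta\delta_a=\delta\delta_b=0$, and $d_R\delta=-\delta_a\delta_b$. The operator
$$
Q+\hbar\Delta_L+d_R+\delta_a\LL_a+\delta_b\LL_b+\delta[\LL_a,\LL_b]
$$
squares to zero. The hypothesis gives a solution modulo the ideal $\mathfrak i=(\delta,\delta_a\delta_b)$. In each genus, the obstruction to lifting it to $R$ lies in the complex $(\mathfrak i\otimes\Ool,\,d+d_R)$, which is acyclic because $\mathfrak i$ is. Lift the solution, and then set $\delta_a=\delta_b=0$.
\end{proof}

\subsection{}
We now describe the theory in genus one. The second derivative of the Lagrangian \eqref{eq:I} with respect to $b_0$ is $A=-\theta_p(U)/w_p(U)$. In this subsection and the next, a prime denotes $\partial_z$.

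\begin{lemma}\label{lem:loop}
Modulo $\hbar^2$, the limit of $\hbar\log\bigl(e^{\hbar\partial_{P(\eps,L)}}e^{I/\hbar}\bigr)$ as $\eps\to0$ exists. It is a pre-quantization $\F^\circ$, which is fixed by $\D$ and by $\LL_m$ for $m\ge0$. Its obstruction is $\kappa\int dz\,AA'''$ for some constant $\kappa$.
\end{lemma}

\begin{proof}
A one-loop graph is a wheel with trees attached. The trees converge smoothly as $\eps\to0$, and those containing a propagator tend to zero with $L$. Each vertex of the wheel carries $A$.

Expand in Fourier modes, and normalize so that $\partial_z$ and the Laplacian have eigenvalues $q$ and $|q|^2$, with $q$ in a lattice. An edge $e$ of the wheel carries momentum $q+a_e$, where $a_e$ is a sum of external momenta. It contributes $(q+a_e)^{\nu_e}e^{-\tau_e|q+a_e|^2}$, with $\nu_e=2$ for a propagator and $\nu_e=1$ for the kernel of $\Delta_{\tau_e}$. Put $T=\sum\tau_e$ and $\bar a=\sum\tau_ea_e/T$. Complete the square and apply Poisson summation. Since the average of a holomorphic polynomial against a Gaussian is its value at the centre, the sum over $q$ equals
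\begin{equation}\label{eq:wheel}
\frac cT\prod_e(a_e-\bar a)^{\nu_e}\;e^{-\sum\tau_e|a_e-\bar a|^2}+\text{error}.
\end{equation}
Here $c$ is a constant. The error is bounded by a polynomial in the $|a_e|$, uniformly for bounded $T$. Polynomial growth is harmless, since the inputs are smooth.

For a wheel with one vertex the main term is zero. For $n\ge2$ vertices, $1/T$ is integrable on $[0,L]^n$. So the limit exists, and it is the pre-quantization attached to $I$ with zero counterterms. It inherits the symmetries $\D$ and $\LL_m$, $m\ge0$, from $I$.

By the classical master equation,
$$
\hbar(Q+\hbar\Delta_\eps)e^{I/\hbar}=\bigl(\tfrac12\{I,I\}_\eps-\tfrac12\{I,I\}+\hbar\Delta_\eps I\bigr)e^{I/\hbar}.
$$
Apply $e^{\hbar\partial_{P(\eps,L)}}$. The obstruction is then the limit, as $\eps\to0$ and then $L\to0$, of a sum of one-loop graphs with one marked edge. A marked self-loop gives $\sum qe^{-\eps|q|^2}=0$. Any other marked edge carries the kernel of $\Delta_\eps-\Delta_0$, and contributes nothing in the limit if it lies in a tree.

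Suppose the marked edge is edge $0$ of a wheel with $n\ge2$ vertices. We must integrate the difference between the values of \eqref{eq:wheel} at $\tau_0=\eps$ and $\tau_0=0$ over $[\eps,L]^{n-1}$. By dominated convergence, the error term contributes nothing in the limit, and neither does the main term if $n\ge3$. If $n=2$, the main term vanishes at $\tau_0=0$. At $\tau_0=\eps$, putting $\tau_1=\eps s$ and $a=a_0-a_1$, it gives
$$
c\,a^3\int_1^{L/\eps}\frac{s\,e^{-\eps s|a|^2/(1+s)}}{(1+s)^4}\,ds ,
$$
which tends to a constant times $a^3$. The marked edge carries one $d\bar z$, so this pairs the $0$-form part of $A$ with the third derivative of its $1$-form part.
\end{proof}

\subsection{}
The obstruction just found is cancelled by a term of Wess-Zumino type.

\begin{lemma}\label{lem:WZ}
There are local functionals $\Phi$ and $\Psi_m$, for $m\ge0$, annihilated by $\Dil$, such that
$$
d\Phi=\int dz\,AA''',\qquad V_m\Phi=d\Psi_m,\qquad \Psi_0=0 .
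$$
\end{lemma}

\begin{proof}
We omit $\dbar$ from $d$, since it contributes only total derivatives. Let $\Theta=\theta-\theta(U)$, let $v=\partial_zw$ at fixed $p$, and let $\ell=\log(-w_p)$. Now use $y=w(z,p)$ as a coordinate in place of $p$, and expand
$$
\Theta=-Ay+\tfrac12By^2+\tfrac16Cy^3+\cdots,\qquad v=v_0+v_1y+\cdots,\qquad \ell=\phi+\cdots .
$$
In the coordinates $(z,y)$ we have $\ell_z+v\ell_y=v_y$, and \eqref{eq:d} says that $w$ varies by $\xi=-\Theta_z-v\Theta_y$. The variation of a function at fixed $y$ is its variation at fixed $p$, minus $\xi$ times its $y$-derivative. Therefore
$$
d\Theta=\Theta_z\Theta_y,\qquad dv=\xi_z+v\xi_y-\xi v_y,\qquad d\ell=\xi_y-\xi\ell_y .
$$
Put $\beta=v_0B$ and $\alpha=A'-\beta$. Comparing powers of $y$ gives
\begin{gather*}
dA=AA',\qquad dB=AB'-2A'B,\qquad dC=AC'-3A'C+3B'B,\\
dv_0=Av_0'+2A'v_0-v_0\beta,\qquad d\phi=A\phi'+\alpha,\\
dv_1=A''+(v_1A)'-\beta'-v_0B'-2v_1\beta-v_0^2C .
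\end{gather*}
In particular $d\alpha=A\alpha'$ and $d\beta=A\beta'$. Modulo total derivatives, we find
\begin{align*}
d(\alpha\phi')&\equiv-\alpha\alpha'\equiv-A'A''+2\beta A''-\beta\beta',\\
d(\beta v_1)&\equiv-\beta A''+2\beta\beta'+v_0^3BC,\\
d(Cv_0^2)&\equiv-3\beta\beta'-2v_0^3BC .
\end{align*}
So $\Phi=\int dz\,(\alpha\phi'+2\beta v_1+Cv_0^2)$ satisfies $d\Phi=-\int dz\,A'A''=\int dz\,AA'''$.

The quantities $A,B,C,v_0,v_1$ do not depend on the choice of the coordinate $p$, so $V_m$ annihilates them. On the other hand $V_m\phi=\mu$, where $\mu=(m+1)U^m$. Thus $V_m\Phi=\int dz\,\alpha\mu'$. Varying and differentiating $w(U)=0$ gives $dU=AU'$, whence $d\mu=A\mu'$. It follows that $\Psi_m=\int dz\,\phi\mu'$ has $d\Psi_m=\int dz\,\alpha\mu'$.

Finally, $\Dil$ rescales $w$ and $\theta$ together. It annihilates $A,\beta,v_1,Cv_0^2$ and $U$, and sends $\phi$ to $-1$. So it annihilates $\Phi$ and $\Psi_m$.
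\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem B]
Take any solution of \eqref{eq:dil}, and let $-1\le m\le2$. We try to extend it, genus by genus, to a solution for the operator $Q+\hbar\Delta_L+\sigma\D+\delta\LL_m$. By (B), the obstruction in genus $g$ lies in $H^0(\Obs_{g,2-2g+m})$. By Theorem \ref{thm:van}, this group is zero unless $g=1$ and $m\ge1$.

Consider these remaining cases. The genus one terms of two solutions of \eqref{eq:dil} differ by a $0$-cocycle of $\Obs_{1,0}$, which is exact, and $V_m$ is a cochain map. So the obstruction class can be computed from any solution modulo $\hbar^2$. The Hodge weight operator on functionals is $-V_0-\Dil$, so $\Phi$ has Hodge weight zero. By Lemmas \ref{lem:loop} and \ref{lem:WZ}, changing $\F^\circ$ by $-\kappa\Phi$ in genus one gives a solution. Its obstruction is
$$
-\kappa V_m\Phi=-\kappa(d+\sigma\Dil)\Psi_m ,
$$
which is exact.

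Setting $\sigma=0$, we obtain the constraints $\LL_{-1},\dots,\LL_2$. These operators generate all the $\LL_m$ under commutators, so Lemma \ref{lem:comm} finishes the proof.
\end{proof}

\begin{remark}
The equations also hold when constants are kept. The quantum master equation has ghost number $1$, so it has no constant term. We have shown that $\F$ satisfies the constraints $\LL_m-c_m$, for some $c_m\in\C[[\hbar]]$. The proof of Lemma \ref{lem:comm} works with constants, and the $c_m$ drop out of commutators. Every $\LL_m$ is a multiple of a commutator, so the constraints $\LL_m$ hold exactly. So does the dilaton equation, which is the constraint $\LL_0$ by the Hodge weight axiom.
\end{remark}

\appendix
\section{Vanishing of the obstruction groups}

Here we prove Theorem \ref{thm:van}.

\subsection{}
Let $\A=\C[u_0,u_1,u_2,\dots]$ and $\Ahat=\A[u_1^{-1}]$. The monomial $\prod u_i^{a_i}$ has \emph{degree} $\sum ia_i$ and \emph{length} $\sum a_i$. Let $D_0$ be the derivation $u_i\mapsto u_{i+1}$. Let $D_k$ be the derivation which commutes with $D_0$ and sends $u_0$ to $u_0^ku_1/k!$. The $D_k$ commute with one another, and $D_k$ raises degree by $1$ and length by $k$. Put
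$$
M=\A/D_0\A,\qquad \Mhat=\Ahat/D_0\Ahat .
$$
If an element of $\Ahat$ has a pole along $u_1=0$, then $D_0$ raises the order of that pole. Hence $M\subset\Mhat$. Note also that elements of $M$ of positive degree and length at most one are zero.

Let $\CC_{g,h}^r$ be the space of alternating functions $c(k_1,\dots,k_r)\in M$ of integers $k_i\ge1$, such that $c(k_1,\dots,k_r)$ has degree $2g-1+r$ and length $h+\sum k_i$. Give $\CC_{g,h}$ the Chevalley-Eilenberg differential of the commuting operators $D_1,D_2,\dots$.

\begin{lemma}\label{lem:red}
Let $g\ge1$. If $H^r(\CC_{g,h})=0$ for all $r\le i+1$, then $H^i(\Obs_{g,h})=0$.
\end{lemma}

\begin{proof}
Let $J$ be the space of formal functions on jets of fields at $z=0$, modulo constants. Local functionals are resolved by the horizontal de Rham complex $\Omega^*(E,J)[2]$ \cite[Chapter 5, \S6]{Cos11}. Filtering by form degree, it suffices to show that
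$$
\bigl(J[\sigma],\ d+\sigma(\Dil+2-2g)\bigr),
$$
with coefficients in $C^\infty(E)$, is exact in Hodge weight $h$ and ghost number at most $i+2$. The coefficients play no role in the steps below. They do not affect the exactness of $\CC_{g,h}$ either, since it is the dual of a complex of vector spaces. We therefore omit them.

Let $\iota$ be differentiation in the direction of the jet $\eta_0=z$. Conjugation by $1+\sigma\iota$ replaces $\Dil$ by $S=\Dil+[d,\iota]$. By \eqref{eq:d},
$$
S\,b(p)=\partial_z(zU)-b(p),\qquad S\,\theta=-\theta .
$$

Call a jet \emph{stationary} if $b_0=u(z)$ is a holomorphic function, the $\eta_k$ are constant functions, and $b_k=0$ for $k\ge1$. On stationary jets $U=u$, and both $d$ and $S$ are tangent to them. Functions on stationary jets form a completion $J^{st}$ of $\wedge[\eta_0,\eta_1,\dots]\otimes\A$, modulo constants. On $J^{st}$ we have $d=\sum\eta_kD_k$, and $S$ is the degree minus the number of $\eta$'s.

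By the formal Poincar\'e lemmas for $\dbar$ and $\partial_z$, the inclusion of stationary jets into all jets is a quasi-isomorphism for $Q$. The filtration of $J$ by polynomial order is complete, and $d$ induces $Q$ on its associated graded. So restriction $J\to J^{st}$ is a quasi-isomorphism for $d$, and we may replace $J$ by $J^{st}$.

Since $S$ is diagonal on $J^{st}$, our complex is now quasi-isomorphic to the eigenspace $S=2g-2$, tensored with $\C\oplus\C\sigma$. Separating the terms which contain $\eta_0$ exhibits this eigenspace as the cone of $D_0$. In the terms without $\eta_0$ the degree is positive, except for polynomials in $u_0$ alone when $g=1$. As we work modulo constants, $D_0$ is injective on all these terms. Its cokernel in Hodge weight $h$ is $\eta_0\,\CC_{g,h}$, and $\eta_0\,\CC^r_{g,h}$ has ghost number $r+1$.
\end{proof}

\subsection{}
The first of our two algebraic lemmas inverts $D_1$. Let $X=D_1-u_0D_0$. Then $X-u_1=D_1-D_0\circ u_0$, so $X-u_1$ induces $D_1$ on $\Mhat$.

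\begin{lemma}\label{lem:inv}
For $e\ge2$, the operators $X-u_1$ on $\Ahat$ and $D_1$ on $\Mhat$ are bijections from degree $e$ to degree $e+1$.
\end{lemma}

\begin{proof}
We have $Xu_0=0$, $Xu_1=u_1^2$ and
$$
Xu_j=(j+1)u_1u_j+\sum_{i=2}^{j-1}\binom jiu_iu_{j+1-i}\qquad(j\ge2).
$$
So $u_1^{-1}X$ multiplies a monomial of degree $e$ by $e+\sum_{j\ge2}a_j$, and adds monomials for which the non-negative integer $\sum_{j\ge2}(j-2)a_j$ is smaller. Hence $X$ is bijective in degrees $e\ge1$, and $X-u_1$ is bijective in degrees $e\ge2$. Since $(X-u_1)D_0=D_0X$, the second bijection carries total derivatives onto total derivatives.
\end{proof}

\subsection{}
The second lemma removes poles.

\begin{lemma}\label{lem:res}
Let $g\ge1$, and let $\gamma\in\Mhat$ have degree $2g$ and length $n\ge1$. If $D_j\gamma\in M$ for $1\le j\le g$, then $\gamma\in M$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:inv}, $\gamma$ has a representative $f\in\Ahat$, of degree $2g$ and length $n$, with $(X-u_1)f\in\A$. The operator $X-u_1$ raises the exponent $s=\sum_{i\ge1}a_i$ by exactly one, and $s\ge1$ on monomials of $\A$ of positive degree. So $s\ge0$ on every monomial of $f$.

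Consider formal series with a simple critical point,
$$
u(x)=c_0+c_2x^2+c_3x^3+\cdots,\qquad c_2\ne0 .
$$
Substituting $u^{(i)}(x)$ for $u_i$ turns $f$ into a Laurent series. Let
$$
\rho(u)=\Res_{x=0}f(u,u',u'',\dots)\,dx .
$$
Elements of $\A+D_0\Ahat$ have residue zero. We will show that $\rho=0$.

First, $\rho$ depends only on $c_0,\dots,c_{2g+1}$. Indeed, for $i\ge1$, the series $u^{(i)}$ is $x^{2-i}$ times a power series whose coefficient of $x^r$ is a multiple of $c_{r+2}$. So a monomial of $f$ becomes $x^{2s-2g}$ times a power series whose coefficient of $x^r$ involves only $c_0,\dots,c_{r+2}$. The residue is the coefficient with $r=2g-1-2s\le2g-1$.

Next, for $1\le j\le g$, consider the flow
$$
\dot u=(u-c_0)^ju'=2c_2^{j+1}x^{2j+1}+\cdots .
$$
It fixes $c_0,\dots,c_{2j}$, and moves $c_{2j+1}$ at a constant non-zero speed. It exists for all time, because each $\dot c_i$ is a polynomial in the earlier coefficients. It preserves $\rho$, because $\dot\rho$ is a linear combination of the residues of $D_0f,\dots,D_jf$, and these vanish by hypothesis.

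Applying these flows for $j=1,\dots,g$ in turn, we make $c_3,c_5,\dots,c_{2g+1}$ zero without changing $\rho$. So $\rho(u)$ equals the value of $\rho$ on an even series. On an even series $f$ is an even function of $x$, since its degree is even, and therefore has no residue. Thus $\rho=0$.

Now let $\mathsf E(f)=\sum_i(-D_0)^i\,\partial f/\partial u_i$ be the variational derivative. Varying $u$ in the identity $\rho=0$ gives
$$
\Res_{x=0}\mathsf E(f)\,\varphi\,dx=0
$$
for all $\varphi\in\C[[x]]$ without linear term. The same holds for $\varphi=u'$, because $u_1\mathsf E(f)\equiv D_0f$ is a total derivative. Since $u'=2c_2x+\cdots$, it holds for all $\varphi$. So $\mathsf E(f)$ is regular at $x=0$, for every choice of $u$.

It follows that $\mathsf E(f)\in\A$. For otherwise its leading polar coefficient along $u_1=0$ would be a non-zero polynomial in $u_0,u_2,u_3,\dots$, and a generic $u$ would give a pole at $x=0$. Finally, Euler's identity gives $nf\equiv u_0\mathsf E(f)$ modulo $D_0\Ahat$. Thus $\gamma\in M$.
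\end{proof}

\subsection{Proof of Theorem \ref{thm:van}}
By Lemma \ref{lem:red}, we must show that $H^0(\CC_{g,h})$ and $H^1(\CC_{g,h})$ vanish for $h\le0$, and that $H^2(\CC_{g,2-2g})$ vanishes.

Let $h\le0$. Then $\CC^0_{g,h}=0$ for reasons of length. If $c$ is a $1$-cocycle, then $c(1)$ has length $h+1\le1$, so it is zero. Hence $D_1c(k)=D_kc(1)=0$, and $c(k)=0$ by Lemma \ref{lem:inv}.

Now let $c$ be a $2$-cocycle in $\CC_{g,2-2g}$. Define $\gamma(k)=D_1^{-1}c(1,k)\in\Mhat$, which has degree $2g$ and length $k+2-2g$. The cocycle condition
$$
D_1c(j,k)=D_jc(1,k)-D_kc(1,j)
$$
and the injectivity of $D_1$ give
\begin{equation}\label{eq:prim}
c(j,k)=D_j\gamma(k)-D_k\gamma(j).
\end{equation}
It remains to prove that $\gamma(k)\in M$, which we do by induction on $k$.

The element $c(1,k)$ has length $k+3-2g$. So $\gamma(k)=0$ unless $k\ge2$ and $k\ge2g-1$. These two inequalities imply that $k>g$ and that $\gamma(k)$ has length at least one. By \eqref{eq:prim} and the inductive hypothesis, $D_j\gamma(k)\in M$ for all $j<k$, and in particular for $j\le g$. Lemma \ref{lem:res} now gives $\gamma(k)\in M$. So $c$ is the coboundary of $\gamma\in\CC^1_{g,2-2g}$. \qed

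\begin{remark}
The hypothesis $h\le0$ cannot be dropped. The cochain $c(k)=u_0^{k-1}u_1^2/(k-1)!$ is a non-zero class in $H^1(\CC_{1,1})$. This is the KdV deformation mentioned in the introduction.
\end{remark}

\begin{thebibliography}{BCOV94}

\bibitem[BCOV94]{BCOV94} M.~Bershadsky, S.~Cecotti, H.~Ooguri and C.~Vafa, \emph{Kodaira-Spencer theory of gravity and exact results for quantum string amplitudes}, Comm. Math. Phys. \textbf{165} (1994), 311--428.

\bibitem[BR25]{BR25} A.~Buryak and P.~Rossi, \emph{Deformations of the Riemann hierarchy and the geometry of $\overline{\mathcal M}_{g,n}$}, arXiv:2504.02079.

\bibitem[Cos11]{Cos11} K.~Costello, \emph{Renormalization and effective field theory}, Math. Surveys Monogr. \textbf{170}, Amer. Math. Soc., 2011.

\bibitem[CL12]{CL12} K.~Costello and S.~Li, \emph{Quantum BCOV theory on Calabi-Yau manifolds and the higher genus B-model}, arXiv:1201.4501.

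\bibitem[CL15]{CL15} K.~Costello and S.~Li, \emph{Quantization of open-closed BCOV theory, I}, arXiv:1505.06703.

\bibitem[DZ01]{DZ01} B.~Dubrovin and Y.~Zhang, \emph{Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov-Witten invariants}, arXiv:math/0108160.

\bibitem[IZ92]{IZ92} C.~Itzykson and J.-B.~Zuber, \emph{Combinatorics of the modular group II: the Kontsevich integrals}, Internat. J. Modern Phys. A \textbf{7} (1992), 5661--5705.

\bibitem[Li11a]{Li11a} S.~Li, \emph{Calabi-Yau geometry and higher genus mirror symmetry}, Ph.D. thesis, Harvard University, 2011.

\bibitem[Li11b]{Li11b} S.~Li, \emph{BCOV theory on the elliptic curve and higher genus mirror symmetry}, arXiv:1112.4063.

\bibitem[Li23]{Li23} S.~Li, \emph{Vertex algebras and quantum master equation}, J. Differential Geom. \textbf{123} (2023), 461--521.

\bibitem[LW26a]{LW26a} S.~Li and M.~Wang, \emph{On the exact quantization of BCOV theory on Calabi-Yau manifolds}, arXiv:2610.21927.

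\bibitem[LW26b]{LW26b} S.~Li and M.~Wang, \emph{Quantum BCOV theory on Calabi-Yau manifolds I: the local model}, arXiv:2612.36741.

\bibitem[LZ06]{LZ06} S.-Q.~Liu and Y.~Zhang, \emph{On quasi-triviality and integrability of a class of scalar evolutionary PDEs}, J. Geom. Phys. \textbf{57} (2006), 101--119.

\bibitem[Zha26]{Zha26} H.~Zhao, \emph{An explicit construction of commuting quantum KdV Hamiltonians in the universal Virasoro vertex algebra}, arXiv:2611.06767.

\end{thebibliography}

\end{document}
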